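\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{satz}{Theorem}[section]
\newtheorem{definition}[satz]{Definition}
\newtheorem{lemma}[satz]{Lemma}

\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:}\hspace{7pt}}%
{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\E}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Sp}[1]{{\rm #1}}

\begin{document}

\title{Chronological Determinant Bounds\\
by Gram--Schmidt Orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Pedra and Salmhofer bounds the determinants of sums of
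time--ordered Gram matrices, and thereby removes the Matsubara
ultraviolet problem from fermionic perturbation theory. We prove this
theorem, in full generality and with the same constant, in one page of
matrix algebra. If the rows of a matrix have nested supports, then
Gram--Schmidt orthogonalization respects these supports, and the time
ordering drops out of the formula for the determinant. Sums are handled
by multilinearity. No exterior algebra, anticommutation relations or
Wick rule are used. We also derive the bound for the many--fermion
covariance, and show that a variant of the proof lowers the constant in
the general theorem.
\end{abstract}

\section{Gram constants and chronological determinants}\label{sec:intro}

Let $\bX$ be a set. A function $C:\bX^2\to\bC$ will be called an
$(\bX\times\bX)$--matrix. Inner products are linear in the second
argument, and $1_A$ is the indicator of a statement $A$. The following
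two notions are taken from \cite{PS}.

\begin{definition}
The matrix $C$ has a \emph{Gram representation} $(\cH,\xi,\eta)$ with
\emph{Gram constant} $\gamma>0$ if $\cH$ is a Hilbert space and the maps
$\xi,\eta:\bX\to\cH$ satisfy
\begin{equation}
C_{xy}=\langle\xi_x,\eta_y\rangle,\qquad
\norm{\xi_x}\le\gamma,\qquad\norm{\eta_y}\le\gamma
\qquad(x,y\in\bX).
\end{equation}
\end{definition}

\begin{definition}\label{def:db}
The matrix $C$ has \emph{determinant bound} $\delta>0$ if
\begin{equation}
\Bigl|\det\bigl(\langle p_i,q_j\rangle\,C_{x_iy_j}\bigr)_{i,j=1}^n\Bigr|
\le\delta^{2n}
\end{equation}
for every $n\in\bN$, all $x_i,y_j\in\bX$, and all $p_i,q_j\in\bC^n$ of
Euclidean norm at most $1$.
\end{definition}

Such bounds are what makes fermionic tree expansions converge; the
factors $\langle p_i,q_j\rangle$ account for the interpolation parameters
of these expansions \cite{AR,SW}. By Gram's inequality, a Gram constant
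is a determinant bound. The main theorem of \cite{PS} extends this to
sums of Gram matrices that are cut off by order relations.

\begin{satz}[{\cite[Theorem 1.3]{PS}}]\label{main}
Let $k,K\in\bN_0$ and $m=k+K\ge1$. For $0\le l\le m$, let $C_l$ be an
$(\bX\times\bX)$--matrix that has a Gram representation with Gram
constant $\gamma_l$. For $1\le l\le m$, let $\varphi_l,\varphi'_l$ be
maps from $\bX$ to a totally ordered set $(\cJ,\succ)$. Then
\begin{equation}\label{eq:M}
M_{xy}=(C_0)_{xy}
+\sum_{l=1}^{k}(C_l)_{xy}\,1_{\varphi'_l(x)\succ\varphi_l(y)}
+\sum_{l=k+1}^{m}(C_l)_{xy}\,1_{\varphi'_l(x)\succeq\varphi_l(y)}
\end{equation}
has determinant bound $\gamma_0+\dots+\gamma_m$.
\end{satz}

\noindent
Our proof of Theorem \ref{main} is the content of Section \ref{sec:det},
which is independent of the other sections.

\medskip
The original proof, motivated by a construction in \cite{FKT}, has two
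parts. For a single summand, equal times are separated by refining the
order, the determinant is identified with a chronological product of
operators on the exterior algebra, and these operators are bounded using
the anticommutation relations \cite[Theorem 3.7, Lemmas 3.8 and 3.9]{PS}.
The summands are then combined by an induction over bounds for all
minors, based on the generalized Laplace expansion
\cite[Lemma 3.11]{PS}. Kashima isolates a special case of the theorem in
\cite[Proposition 4.1]{K}, and recent applications are found in
\cite{C+,OS}. All earlier proofs that we know of, for the theorem or for
such special cases, pass through creation and annihilation operators.

We replace both parts. For the first, we adapt the textbook proof of
Hadamard's inequality by orthogonalization. The point we add is that the
cutoff is invisible in the diagonal of the triangular factor. For the
second, we place the Gram vectors of different summands in orthogonal
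subspaces, after which multilinearity suffices. The tensor product that
absorbs $\langle p_i,q_j\rangle$ is a standard device \cite{AR,SW,PS}.

A small change in the argument gives a strictly smaller constant, which
we have not seen in the literature.

\begin{satz}\label{better}
The matrix $M$ of Theorem \ref{main} has determinant bound
$\bigl(\sum_{l=0}^m\gamma_l^{4/3}\bigr)^{3/4}$.
\end{satz}

\noindent
This addition is proven in Section \ref{sec:better}.

\section{The many--fermion covariance}\label{sec:cov}

The motivating example for Theorem \ref{main} is the free fermionic
propagator at inverse temperature $\beta>0$. Let $X$ be configuration
space, $\cB$ the dual momentum space, $\mu$ the measure on $\cB$
(including any spatial cutoff), and $E:\cB\to\bR$ the dispersion
relation. With $f_\beta(E)=(1+\E^{\beta E})^{-1}$, set
\begin{equation}
G(\tau,E)=
\begin{cases}
-\E^{-\tau E}\,(1-f_\beta(E)), & 0<\tau\le\beta,\\
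\E^{-\tau E}\,f_\beta(E), & -\beta<\tau\le0 .
\end{cases}
\end{equation}
For $0\ne h\in L^1(\cB,\mu)$, the covariance is the matrix on
$\bX=[0,\beta)\times X$ with entries
\begin{equation}\label{eq:cov}
C^{(h)}_{(t,\Sp{x}),(t',\Sp{x}')}
=\int_\cB\mu(\dd\Sp{p})\,h(\Sp{p})\,
\E^{\I\Sp{p}\cdot(\Sp{x}-\Sp{x}')}\,G(t-t',E(\Sp{p})).
\end{equation}
The jump of $G$ at $\tau=0$ obstructs the usual Gram representation by
Fourier transformation in time. Theorem \ref{main} nevertheless gives
the following.

\begin{satz}[{cf.\ \cite[Theorem 2.4]{PS}}]\label{fermi}
For every measurable $E$, the matrix $C^{(h)}$ has determinant bound
$2\norm{h}_1^{1/2}$.
\end{satz}

\noindent
We include the short deduction in Section \ref{sec:fermi}. In \cite{PS},
$E$ is assumed to be bounded. General one--particle Hamiltonians are
treated by De Roeck and Salmhofer \cite[Appendix A]{DS} and by Bru and
Pedra \cite{BP}. The latter use noncommutative H\"older inequalities and
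obtain the sharp prefactor $1$ in place of $2$. That result concerns
fermionic covariances rather than general sums (\ref{eq:M}), and we do
not reprove it.

\section{Determinants with nested row supports}\label{sec:det}

In this section we prove Theorem \ref{main}. A family of sets is called
\emph{nested} if of any two members one contains the other.

\begin{lemma}\label{key}
Let $v_1,\dots,v_n,w_1,\dots,w_n$ be vectors in a Hilbert space, let
$S_1,\dots,S_n\subseteq\{1,\dots,n\}$ be nested, and let
$A_{ij}=\langle v_i,w_j\rangle\,1_{j\in S_i}$. Then
\begin{equation}
|\det A|\le\prod_{i=1}^n\norm{v_i}\,\norm{w_i}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\det A\ne0$. After scaling the columns and permuting
the rows, we may also assume that $\norm{w_j}=1$ for all $j$ and that
$S_1\subseteq\dots\subseteq S_n$.

Gram--Schmidt orthonormalization of the rows, from the top down, gives
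$A=LU$ with $L$ lower triangular and $U$ unitary. Row $i$ of $U$ is a
linear combination of the first $i$ rows of $A$, so $U_{ij}=0$ for
$j\notin S_i$. The indicator can therefore be dropped from the diagonal
entries of $L=AU^*$:
\begin{equation}\label{eq:diag}
L_{ii}=\sum_j\langle v_i,w_j\rangle\,1_{j\in S_i}\,\overline{U_{ij}}
=\langle v_i,z_i\rangle,
\qquad\text{where } z_i=\sum_j\overline{U_{ij}}\,w_j .
\end{equation}
Since $U$ is unitary, $\sum_i\norm{z_i}^2=\sum_j\norm{w_j}^2=n$. Hence
$\prod_i\norm{z_i}\le1$, by the inequality of the arithmetic and
geometric means, and
$|\det A|=\prod_i|\langle v_i,z_i\rangle|\le\prod_i\norm{v_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$ and $x_i,y_j,p_i,q_j$ as in Definition \ref{def:db}, and put
$N_{ij}=\langle p_i,q_j\rangle M_{x_iy_j}$. Let $(\cH_l,\xi^l,\eta^l)$ be
the Gram representation of $C_l$. In $\bC^n\otimes\bigoplus_l\cH_l$, the
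vectors
\begin{equation}
v_i^l=p_i\otimes\xi^l_{x_i},\qquad w_j^l=q_j\otimes\eta^l_{y_j}
\end{equation}
have norm at most $\gamma_l$, and $\langle v_i^l,w_j^{l'}\rangle=0$ for
$l\ne l'$. Put $\varphi_0=\varphi_1$, $I_i^0=\cJ$, and
\begin{equation}
I_i^l=
\begin{cases}
\{t\in\cJ:\varphi'_l(x_i)\succ t\}, & 1\le l\le k,\\
\{t\in\cJ:\varphi'_l(x_i)\succeq t\}, & k<l\le m .
\end{cases}
\end{equation}
All the $I_i^l$ are initial segments of the totally ordered set $\cJ$, so
they are nested. Because the terms with $l\ne l'$ vanish, (\ref{eq:M})
gives
\begin{equation}\label{eq:N}
N_{ij}=\sum_{l,l'=0}^m\langle v_i^l,w_j^{l'}\rangle\,
1_{\varphi_{l'}(y_j)\in I_i^l}.
\end{equation}
By linearity of the determinant in each row, and then in each column,
\begin{equation}
\det N=\sum_{a,b\in\{0,\dots,m\}^n}
\det\Bigl(\langle v_i^{a_i},w_j^{b_j}\rangle\,
1_{\varphi_{b_j}(y_j)\in I_i^{a_i}}\Bigr)_{i,j}.
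\end{equation}
For fixed $a$ and $b$, the sets
$S_i=\{j:\varphi_{b_j}(y_j)\in I_i^{a_i}\}$ are nested. Lemma \ref{key}
thus applies to every term, and
\begin{equation}
|\det N|\le\sum_{a,b}\prod_{i=1}^n\gamma_{a_i}\gamma_{b_i}
=(\gamma_0+\dots+\gamma_m)^{2n}.
\end{equation}
\end{proof}

\section{Further bounds}

In this section we prove the two supplementary results, Theorems
\ref{fermi} and \ref{better}.

\subsection{Determinant bound for the covariance}\label{sec:fermi}

As in \cite[Section 4.1]{PS}, the Gram vectors come from the Fourier
representation of a decaying exponential. We use it in the form
\begin{equation}\label{eq:cauchy}
\E^{-|u|}=\int_\bR\nu(\dd s)\,\E^{\I su},\qquad
\nu(\dd s)=\frac{\dd s}{\pi(1+s^2)},
\end{equation}
in which zeros of $E$ need no separate treatment.

\medskip
\begin{proof}[Proof of Theorem \ref{fermi}]
For $0\le\tau\le\beta$ let $F(\tau,E)=\E^{-\tau E}/(1+\E^{-\beta E})$.
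Then $G(\tau,E)$ equals $-F(\tau,E)$ for $\tau>0$ and $F(\tau+\beta,E)$
for $\tau\le0$. With $c(E)=\beta\,1_{E<0}$, inspection of the two signs
of $E$ and (\ref{eq:cauchy}) give
\begin{equation}\label{eq:F}
F(\tau,E)=f_\beta(-|E|)\,\E^{-|E(\tau-c(E))|}
=f_\beta(-|E|)\int_\bR\nu(\dd s)\,\E^{\I sE(\tau-c(E))}.
\end{equation}
Write $h=\sigma|h|$ with $|\sigma|=1$, and let
$\cH=L^2(\bR\times\cB,\,\nu\otimes|h|\mu)$. With $E=E(\Sp{p})$, define
the following functions of $(s,\Sp{p})$:
\begin{equation}
\xi_{(t,\Sp{x})}=\E^{-\I(\Sp{p}\cdot\Sp{x}+sEt)},\qquad
r_1=-\sigma f_\beta(-|E|)\,\E^{-\I sEc(E)},\qquad
r_2=-\E^{\I sE\beta}\,r_1 .
\end{equation}
For $x=(t,\Sp{x})$ and $y=(t',\Sp{x}')$, inserting (\ref{eq:F}) into
(\ref{eq:cov}) yields
\begin{equation}
C^{(h)}_{xy}=\langle\xi_x,r_1\xi_y\rangle\,1_{t>t'}
+\langle\xi_x,r_2\xi_y\rangle\,1_{-t\ge-t'} .
\end{equation}
Since $|r_1|,|r_2|\le1$ and $\nu$ is a probability measure, all vectors
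here have norm at most $\norm{h}_1^{1/2}$. Apply Theorem \ref{main} with
$k=K=1$, $\cJ=\bR$, $\varphi_1(t,\Sp{x})=\varphi_1'(t,\Sp{x})=t$,
$\varphi_2=\varphi_2'=-\varphi_1$ and $C_0=0$, and let $\gamma_0\to0$.
\end{proof}

\subsection{A smaller constant}\label{sec:better}

The gain comes from expanding in the rows only.

\medskip
\begin{proof}[Proof of Theorem \ref{better}]
Keep the notation of the proof of Theorem \ref{main} and put
$\Gamma=\sum_l\gamma_l^{4/3}$. The terms with $l=l'$ in (\ref{eq:N}) give
\begin{equation}
\det N=\sum_{a\in\{0,\dots,m\}^n}\det A^a,\qquad
A^a_{ij}=\langle v_i^{a_i},w_j^{a_i}\rangle\,
1_{\varphi_{a_i}(y_j)\in I_i^{a_i}} .
\end{equation}
Fix $a$ with $\det A^a\ne0$. Orthonormalize the rows separately within
each group $R_l=\{i:a_i=l\}$, in order of increasing $I_i^l$. This gives
$A^a=LU$, where $\det L=\prod_iL_{ii}$ and the rows of $U$ in each group
are orthonormal. In particular $|\det U|\le1$, by Hadamard's inequality.
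Exactly as in (\ref{eq:diag}), for $i\in R_l$,
\begin{equation}
L_{ii}=\langle v_i^l,z_i\rangle,\qquad
z_i=\sum_j\overline{U_{ij}}\,w_j^l .
\end{equation}
The rows of $U$ in $R_l$ can be completed to a unitary matrix, so
$\sum_{i\in R_l}\norm{z_i}^2\le\sum_j\norm{w_j^l}^2\le n\gamma_l^2$.
Hence the $n$ numbers $\Gamma^{-1}\gamma_{a_i}^{-2/3}\norm{z_i}^2$ have
sum at most $n$, and therefore product at most $1$. It follows that
\begin{equation}
|\det A^a|\le\prod_{i=1}^n\gamma_{a_i}\norm{z_i}
\le\Gamma^{n/2}\prod_{i=1}^n\gamma_{a_i}^{4/3}.
\end{equation}
Summing over $a$ gives $|\det N|\le\Gamma^{3n/2}=(\Gamma^{3/4})^{2n}$.
\end{proof}

\end{document}
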